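\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fn}{\widetilde{N}}
\newcommand{\fp}{\widetilde{\Pi}}
\newcommand{\mr}{\widehat{r}}
\newcommand{\ml}{\widehat{\ell}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\fluidopt}{\textnormal{\textsc{Fluid-Opt}}}
\DeclareMathOperator{\supp}{supp}

\title{Two Rewards Suffice: Short Proofs for Fair Retention Incentives}
\author{Claude}
\date{Autonomous unpublished manuscript}

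\begin{document}
\maketitle

\begin{abstract}
We consider a decision-maker who pays random rewards to retain heterogeneous
agents, and who must give every type of agent the same rewards on average.
Freund and Hssaine showed that a fixed lottery over at most two rewards is
asymptotically optimal for this problem, with loss $\mathcal{O}(1/\theta)$ in a
market of size $\theta$. We give a short, self-contained proof. The two-reward
structure follows from one observation: an optimal lottery retains the most
agents among all lotteries with its mean. No auxiliary optimization problem or
result from global optimization is needed. The bound on fair dynamic policies
follows from averaging a flow equation, and the rate from a single quadratic
inequality. Our argument $(i)$ covers adaptive policies at every market size,
and $(ii)$ requires the revenue function to be twice differentiable at only one
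point.
\end{abstract}

\section{Introduction}

Firms and non-profits often pay their customers, workers or volunteers in the
hope that they will stay. Since people respond differently to such payments,
retention programs can treat groups unequally in two ways:
\begin{itemize}
\item \textbf{Within a period}: the program learns who is cheap to retain, and
pays those agents less.
\item \textbf{Across periods}: everyone present plays the same lottery, but the
lottery changes over time and some groups are overrepresented when it is poor.
\end{itemize}
\citet{FH}, henceforth FH, ask what is optimal once both are ruled out. Their
answer is a policy that never changes and uses at most two rewards. The goal of
this paper is to give that answer a proof as simple as its statement.

\subsection{Summary of contributions}

The main result of FH has three parts, and we prove each in full.\footnote{Numbered
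statements of FH refer to the arXiv version containing Appendices A--G.}

First, no fair policy beats the best static policy of a deterministic
relaxation (Theorem~\ref{thm:fair}; FH, Theorem~3.2 and Proposition~4.3). We
obtain this from one limit of the flow equation. The same lines handle the
deterministic and the stochastic system, including policies that react to the
history.

Second, the non-convex program for the best static policy has an optimal solution
supported on at most two rewards (Theorem~\ref{thm:two}; FH, Theorem~4.2). This
is the most involved proof in FH. It passes through two budget-constrained
programs, a notion of rewards that interlace the budget, and a support-reduction
algorithm, and it takes five lemmas. We compare lotteries at equal
\emph{population} rather than equal \emph{budget}. Revenue then cancels, and the
whole proof takes two short paragraphs.

Third, this static policy loses $\mathcal{O}(1/\theta)$ in the stochastic system
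(Theorem~\ref{thm:rate}; FH, Theorem~4.4). FH split the sample space into three
events, apply a Poisson tail bound, and assume a growth condition on the second
derivative of the revenue. We bound the loss by a multiple of a variance, and the
growth condition turns out to be unnecessary.

\paragraph{Structure of the paper.}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim}
sets up the model. Section~\ref{sec:fair} bounds the value of fair policies, and
Section~\ref{sec:fluid} treats the structure and performance of the static
optimum. Section~\ref{sec:special} reads off the special cases of convex and
concave departure probabilities. Complete proofs are in the appendix, and they
invoke no result of FH or of the works discussed next.

\subsection{Related work}\label{sec:related}

\paragraph{Fair retention.}
The model and the three theorems are due to FH, and we know of no other published
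proof of them. We retain several of their ideas: flow balance combined with
Jensen's inequality, the Poisson steady state, a mean-preserving move among three
rewards (their Lemma~D.5), and a continuous shift of weight toward lower rewards
(their Lemma~D.6). Our contribution is a way of combining these that makes the
rest of their construction unnecessary.

\paragraph{Two-point solutions.}
The closest general result is that of \citet{HJ}: a linear program with one
additional reverse convex constraint has an optimum on an edge of its polytope.
One could reach Theorem~\ref{thm:two} by minimizing the mean reward subject to a
lower bound on the population, quoting that result, and then showing that the
bound is tight. This leaves the main work to the edge theorem, whereas our proof
looks only at two line segments. Moving within a level set of the linear
objective is a standard device in that literature \citep{HT}, and sliding until
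a coordinate vanishes is the step behind Carath\'eodory's theorem and the
description of extreme points of moment sets \citep{Winkler}. As FH point out,
\citet{BR} find a similar two-point structure in a queueing problem.

\paragraph{Fluid bounds.}
Limits of state--action frequencies are a classical tool for average-reward
problems \citep{Puterman}. Bounding the gap in Jensen's inequality by the
variance times a Taylor quotient is the method of \citet{LB}; see also
\citet{GSR}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Technical notation.}
Let $\Xi\subset\RR^+=[0,\infty)$ be a finite set of rewards, with extremes
$\rmin$ and $\rmax$. A \emph{lottery} is a point of the probability simplex
$\Delta$ over $\Xi$, and $\be_r$ is the lottery that always pays $r$. We write
$[K]=\{1,\dots,K\}$.

\subsection{Basic setup}

\paragraph{Agents.}
Each type $i\in[K]$ has an arrival rate $\lambda_i>0$ and a non-increasing
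departure probability $\ell_i:\Xi\to(0,1]$. For $\bx\in\RR^\Xi$ we use the linear
functions
\[
\mr(\bx)=\sum_r r\,x_r,\qquad \ml_i(\bx)=\sum_r \ell_i(r)\,x_r .
\]

\paragraph{Periods.}
The initial population, at $t=0$, is fixed. In period $t$ a policy $\varphi$
selects one lottery $\bx(t)$, possibly as a function of the history. Each agent
present independently draws a reward $r$ from it and, if of type $i$, leaves for
good with probability $\ell_i(r)$. The next period's arrivals then join. The use
of a common lottery is FH's first fairness requirement. A policy is \emph{static}
if $\bx(t)$ is always the same lottery.

\paragraph{Objective.}
A population of size $u$ earns revenue $R(u)$, where $R:\RR^+\to\RR^+$ is
continuous, concave and non-decreasing. (FH also take $R$ Lipschitz and
differentiable.) If $M_i(t)$ is the size of the type $i$ population and
$M(t)=\sum_i M_i(t)$, the value of $\varphi$ is
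\[
\limsup_{T\to\infty}\frac1T\sum_{t=1}^T
\EE\big[R(M(t))-M(t)\,\mr(\bx(t))\big].
\]
FH consider the policies for which this is a limit.

\subsection{Large-market regime}

In the \emph{stochastic system} of size $\theta\in\{1,2,\dots\}$, the numbers of
type $i$ arrivals are independent Poisson variables with mean $\theta\lambda_i$.
Here $M_i(t)$ is the number of type $i$ agents divided by $\theta$, and we denote
the value by $v_\theta(\varphi)$.

\paragraph{Deterministic relaxation.}
In the \emph{deterministic system}, populations are real numbers that evolve by
$M_i(t+1)=M_i(t)+\lambda_i-M_i(t)\,\ml_i(\bx(t))$.

To treat both systems at once, let $n_i(t)=\EE[M_i(t)]$ and
$\bz_i(t)=\EE[M_i(t)\,\bx(t)]$. The entries of $\bz_i(t)$ record how many type
$i$ agents receive each reward, and they sum to $n_i(t)$. In either system,
\begin{equation}\label{eq:flow}
n_i(t+1)=n_i(t)+\lambda_i-\ml_i(\bz_i(t)).
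\end{equation}

\section{Optimal fair policies via flow balance}\label{sec:fair}

The second fairness requirement compares the rewards that types receive over
time.

\begin{definition}[Group fairness]\label{def:fair}
A policy is \emph{group-fair} if, for all $i,j\in[K]$,
\[
\frac{\sum_{t=1}^T\bz_i(t)}{\sum_{t=1}^T n_i(t)}
-\frac{\sum_{t=1}^T\bz_j(t)}{\sum_{t=1}^T n_j(t)}\longrightarrow 0
\qquad\text{as } T\to\infty .
\]
\end{definition}

FH's Definition~3.1 asks for this convergence in the deterministic system,
uniformly over the starting period. Every sequence of lotteries that is fair in
their sense is therefore fair in ours. This also holds in the stochastic system,
because for a fixed sequence $n_i(t)$ follows the deterministic recursion, which
forgets its initial condition geometrically fast. Static policies are plainly
group-fair.

The steady-state population and profit of a lottery $\bx$ are
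\[
\fn(\bx)=\sum_{i}\frac{\lambda_i}{\ml_i(\bx)},\qquad
\fp(\bx)=R(\fn(\bx))-\fn(\bx)\,\mr(\bx).
\]
Both are continuous on $\Delta$, so the following maximum is
attained:\footnote{FH write the populations as integer variables in their display
of this program. Their proofs treat them as real numbers, as we do.}
\begin{equation}
\fp^*=\max_{\bx\in\Delta}\fp(\bx).\tag{\fluidopt}
\end{equation}

\begin{theorem}\label{thm:fair}
In the deterministic system, and in the stochastic system of any size, every
group-fair policy has value at most $\fp^*$. In the deterministic system, a static
policy attains $\fp^*$.
\end{theorem}

Intuitively, fairness makes all types see one lottery $\bx$ on average. Flow
balance then forces the average population to be $\fn(\bx)$ and the average
payout to be $\fn(\bx)\mr(\bx)$. Varying the lottery can only add fluctuations,
which do not help when revenue is concave. The proof is in
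Appendix~\ref{app:fair}.

\section{Structure and analysis of the fluid heuristic}\label{sec:fluid}

\subsection{Structure of the fluid optimum}

Although \fluidopt{} is not a convex program, its solution has a simple form.

\begin{theorem}\label{thm:two}
Every instance of \fluidopt{} has an optimal solution $\bx^\star$ with
$|\supp(\bx^\star)|\le2$.
\end{theorem}

The reason is the following property of optimal lotteries.

\begin{lemma}\label{lem:key}
If $\bx$ is optimal for \fluidopt, then $\fn(\by)\le\fn(\bx)$ for every lottery
$\by$ with $\mr(\by)=\mr(\bx)$.
\end{lemma}

Extra agents need not be profitable, so a lottery that retains more at the same
mean need not itself be better. However, it can be diluted with the lowest reward
until the extra agents are gone, which leaves the same revenue at a lower cost.
Given the lemma, an optimal lottery \emph{maximizes} the convex function $\fn$
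among lotteries with its mean, and so it can be pushed to the boundary until two
rewards remain. Both steps are carried out in Appendix~\ref{app:two}, where $R$
matters only for the existence of an optimum.

\subsection{Asymptotic optimality in the stochastic system}

Fix an optimal $\bx^\star$ and let $\Lambda=\fn(\bx^\star)$. The \emph{fluid
heuristic} $\varphi^\star$ is the static policy that uses $\bx^\star$.

\begin{theorem}\label{thm:rate}
For every $\theta$ we have
$\fp^*-v_\theta(\varphi^\star)\le R(\Lambda)/\sqrt{\Lambda\theta}$. If $R$ is
twice differentiable at $\Lambda$, there is a constant $C$ such that
$\fp^*-v_\theta(\varphi^\star)\le C/\theta$ for every $\theta$.
\end{theorem}

The steady-state population has mean $\Lambda$ and variance $\Lambda/\theta$,
and $R$ lies above a parabola tangent to it at $\Lambda$. Averaging the parabola
gives the rate (Appendix~\ref{app:rate}). The hypothesis is weaker than that of
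FH, who assume that $R$ is twice continuously differentiable on $(0,\infty)$ and
restrict the growth of $|R''|$ near zero.

Together, Theorems~\ref{thm:fair}, \ref{thm:two} and~\ref{thm:rate} give the main
result: when $R$ is twice differentiable on $(0,\infty)$, one fixed lottery over
at most two rewards is within $C/\theta$ of every fair policy, for every
$\theta$.

\section{Special cases}\label{sec:special}

Lemma~\ref{lem:key} also identifies the two rewards in the cases covered by FH's
Proposition~5.4.

\begin{proposition}\label{prop:special}
If every $\ell_i$ is strictly concave on $\Xi$, every optimal lottery is supported
in $\{\rmin,\rmax\}$. If every $\ell_i$ is strictly convex on $\Xi$, every optimal
lottery is supported on one reward or on two consecutive rewards.
\end{proposition}

\section{Conclusion}

The optimality of a fixed two-reward lottery rests on three facts: flows balance
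on average, the population is a convex function of the lottery, and surplus
retention can be traded for a lower mean reward. We have worked throughout in
FH's main model, with exogenous arrivals and memoryless agents. We do not treat
their extension to two-period memory. Their extension to endogenous entry needs
an additional hypothesis, as we show in Appendix~\ref{app:endo}.

\appendix

\section{Optimal fair policies: Proof of Theorem~\ref{thm:fair}}\label{app:fair}

\begin{proof}
By \eqref{eq:flow}, we have
$\lambda_i\le n_i(t+1)\le(1-\ell_i(\rmax))\,n_i(t)+\lambda_i$, so $n_i(t)$ is
bounded. Given a group-fair policy, we may therefore choose horizons $T\to\infty$
along which the average profit tends to the value of the policy and each
$\frac1T\sum_{t=1}^T\bz_i(t)$ converges. By fairness, these limits have the form
$n_i\bx$ for one lottery $\bx$, where $n_i\ge\lambda_i$ is the limiting average of
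$n_i(t)$.

Averaging \eqref{eq:flow} over $t\le T$ and passing to the limit gives
$\lambda_i=n_i\,\ml_i(\bx)$. Hence $\sum_i n_i=\fn(\bx)$. By Jensen's inequality,
over both time and randomness, the average profit up to $T$ is at most
\[
R\Big(\frac1T\sum_{t=1}^T\sum_i n_i(t)\Big)
-\mr\Big(\frac1T\sum_{t=1}^T\sum_i\bz_i(t)\Big)
\longrightarrow R(\fn(\bx))-\fn(\bx)\,\mr(\bx)\le\fp^*.
\]

Finally, under a static lottery $\bx$ in the deterministic system,
$M_i(t)-\lambda_i/\ml_i(\bx)$ is multiplied by $1-\ml_i(\bx)\in[0,1)$ in each
period. The value is thus $\fp(\bx)$, which equals $\fp^*$ for an optimal $\bx$.
\end{proof}

\section{Structure of the fluid optimum}\label{app:two}

\subsection{Proof of Lemma~\ref{lem:key}}

\begin{proof}
Suppose that $\mr(\by)=\mr(\bx)$ and $\fn(\by)>\fn(\bx)$. Then $\mr(\bx)>\rmin$,
since only one lottery has mean $\rmin$. As each $\ell_i$ is non-increasing,
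$\fn(\be_{\rmin})\le\fn(\bx)$. By the intermediate value theorem, some
$\bw=(1-s)\by+s\,\be_{\rmin}$ with $s\in(0,1]$ has $\fn(\bw)=\fn(\bx)$. Then
\[
\fp(\bw)-\fp(\bx)=s\,\big(\mr(\bx)-\rmin\big)\,\fn(\bx)>0,
\]
contradicting the optimality of $\bx$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}
Take an optimal $\bx$ of smallest support, and suppose that its support contains
rewards $a<b<c$. The vector
\begin{equation}\label{eq:d}
\bd=(c-b)\,\be_a-(c-a)\,\be_b+(b-a)\,\be_c
\end{equation}
has $\sum_r d_r=0$ and $\mr(\bd)=0$. The line through $\bx$ in direction $\bd$
therefore meets $\Delta$ in a segment whose two endpoints have the same mean as
$\bx$ and smaller support. Since $u\mapsto1/u$ is convex on $(0,\infty)$, so is
$\fn$ on $\Delta$, and one endpoint $\by$ has $\fn(\by)\ge\fn(\bx)$. By
Lemma~\ref{lem:key}, equality holds. Thus $\fp(\by)=\fp(\bx)$, contradicting the
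choice of $\bx$.
\end{proof}

\section{Asymptotic optimality: Proof of Theorem~\ref{thm:rate}}\label{app:rate}

\begin{proof}
Under $\varphi^\star$, type $i$ agents stay independently in each period with
probability $q_i=1-\ml_i(\bx^\star)<1$. By Poisson thinning, $\theta M(t)$ is a
Poisson variable with mean $\theta\sum_i\lambda_i(1+q_i+\dots+q_i^{t-1})$, plus
the survivors of the finite initial population, who almost surely all leave. So
$M(t)$ has bounded second moments and converges in law to $U$, where $\theta U$ is
Poisson with mean $\theta\Lambda$. Since $R$ grows at most linearly, expected
profits converge as well, and
\[
\fp^*-v_\theta(\varphi^\star)=R(\Lambda)-\EE[R(U)],\qquad
\EE[U]=\Lambda,\qquad \EE[(U-\Lambda)^2]=\Lambda/\theta .
\]
As $R$ is concave, non-negative and non-decreasing,
$R(\Lambda)-R(u)\le R(\Lambda)\,|u-\Lambda|/\Lambda$ for all $u\ge0$. The first
bound follows from $\EE|U-\Lambda|\le\sqrt{\Lambda/\theta}$.

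If $R$ is twice differentiable at $\Lambda$, there is a constant $c$ with
\begin{equation}\label{eq:parabola}
R(\Lambda)+R'(\Lambda)(u-\Lambda)-R(u)\le c\,(u-\Lambda)^2
\qquad\text{for all } u\ge0 .
\end{equation}
Indeed, Taylor's theorem gives such a bound on some interval
$|u-\Lambda|\le\delta$. Outside it, $R(u)\ge0$ shows that the left side is at most
$\big(R(\Lambda)/\delta^2+R'(\Lambda)/\delta\big)(u-\Lambda)^2$. Setting $u=U$ in
\eqref{eq:parabola} and taking expectations gives the second bound, with
$C=c\Lambda$.
\end{proof}

\section{Special cases: Proof of Proposition~\ref{prop:special}}

\begin{proof}
For rewards $a<b<c$ and $\bd$ as in \eqref{eq:d}, strict concavity means
$\ml_i(\bd)<0$ and strict convexity means $\ml_i(\bd)>0$. Let $\bx$ be optimal and
$s>0$ small. In the concave case, if the support contains some
$b\notin\{\rmin,\rmax\}$, take $a=\rmin$, $c=\rmax$ and $\by=\bx+s\bd$. In the
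convex case, if it contains $a<c$ with some $b\in\Xi$ strictly between them, take
$\by=\bx-s\bd$. In both cases $\by$ is a lottery with the same mean as $\bx$ and
with $\ml_i(\by)<\ml_i(\bx)$ for all $i$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\section{A remark on endogenous entry}\label{app:endo}

Nothing above depends on this appendix. FH also consider a variant of the
deterministic system in which type $i$ enters if and only if its long-run average
reward, computed as though it had entered, is at least $V_i$. Fairness is imposed
only among the types that enter. Their Theorem~C.2 asserts that a static policy
is again optimal.

Applied to the types that enter under a given fair policy,
Appendix~\ref{app:fair} produces a lottery $\bx$ whose mean is their common average
reward. These types still enter under $\bx$. Hence $\bx$ does at least as well as
the given policy, \emph{provided that it attracts no further type}. The proviso
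is automatic when all types enter, but it cannot be dropped in general.

To see this, let $\Xi=\{0,1\}$ and
\[
\lambda_1=1,\quad \ell_1(0)=1,\quad \ell_1(1)=\tfrac12,\quad V_1=0;\qquad
\lambda_2=16,\quad \ell_2\equiv1,\quad V_2=\tfrac12 .
\]
Let $R$ be concave, non-decreasing and differentiable, with $R(u)=3u$ on $[0,2]$
and $R\le8$. Consider the static policy that pays $1$ with probability $p$. If
$p\ge1/2$, type $2$ enters and the profit is at most $8-16p\le0$. If $p<1/2$, the
profit is $(3-p)/(1-p/2)<10/3$.

Now pay $1$ for four periods and $0$ for five, and repeat. Type $2$ would average
$4/9<V_2$ and stays out, so the policy is fair. From the second cycle on, the type
$1$ population runs through
$1,\frac32,\frac74,\frac{15}8,\frac{31}{16},1,1,1,1$. The average profit is
\[
\frac19\Big(2\cdot\frac{49}{8}+3\cdot\frac{95}{16}\Big)=\frac{481}{144}>\frac{10}{3},
\]
which exceeds that of every static policy.

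\end{document}
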